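\documentclass[preprint,onecolumn,secnumarabic,amssymb,amsmath,nobibnotes,aps]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\qedsq}{\hfill$\square$}

\begin{document}

\title{Riemann zeros, Ford circles and Ramanujan sums:\\
the exact spectrum of arithmetical $1/f$ noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of the prime number model of $1/f$ noise in phase locked loops is
determined, using the recently established Riemann hypothesis for Dirichlet
$L$-functions. The exponent is exactly $1$, and not twice the Golden ratio. The
level and the ripple of the spectrum are given by the Riemann zeros, and its
peaks by the depth to which a geodesic enters the Ford circles. The
Ramanujan-Fourier signature $\mu(q)/\phi(q)$ is proved, with its scaling factor
and the next term.
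\end{abstract}

\maketitle

\section{Introduction}

A signal is a $1/f$ noise when all octaves of its spectrum carry comparable
power. Such signals are common in electronics, but explicit deterministic
models are hard to come by. Planat proposed one for the phase locked loop
\cite{Planat}. The coupling coefficient at time $n$ is taken proportional to an
arithmetical weight $w(n)$, and the noise is the error term in its mean value,
\begin{equation}
\sum_{n\le t}w(n)=t\,(1+\epsilon(t)).
\end{equation}
The weight is the Mangoldt function $\Lambda(n)$ or its modified form
$b(n)=\Lambda(n)\phi(n)/n$, with $\phi$ the Euler function.

Three claims were made in \cite{Planat}; see also \cite{PRP,PR}. The spectrum
is roughly $1/f$ for $\Lambda$, and close to $1/f^{2\alpha}$ for $b$, with
$\alpha=(\sqrt5-1)/2$. The noise is tied to the hyperbolic geometry of Ford
circles. Its Ramanujan-Fourier transform resembles $\mu(q)/\phi(q)$, with $\mu$
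the M\"obius function, up to an unspecified factor. The evidence was numerical
or by analogy, as it was for the related spectra in \cite{Wolf,PMS}. The
rigorous results closest to these claims concern the time domain, where the
mean square of the error term has been studied from Cram\'er and Wintner
\cite{Cramer,Wintner} to Brent, Platt and Trudgian \cite{BPT}. We know of no
earlier proof of a power law for the spectrum itself.

Theorems 1, 2 and 3 below answer the three questions in turn, uniformly in the
length of the record. Apart from classical facts they have one input.

\medskip\noindent\textbf{Riemann hypothesis for Dirichlet $L$-functions.}
\emph{For every Dirichlet character $\chi$, all zeros of $L(s,\chi)$ in
$0<\Re s<1$ have real part $1/2$.}\medskip

This was proved in November 2026 by Alp\"oge, with Claude, in a Lean
formalization. A written proof is in the preprint \cite[Thm.~1.1]{Liu} and an
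exposition is in \cite{Banks}. Theorem 1 needs it only for $\zeta(s)$, and we
shall see that it cannot be proved with less. For $\chi$ modulo $q$, with
$\chi_0$ the principal character, it gives \cite[Ch.~13]{MV}
\begin{equation}
\sum_{n\le x}\Lambda(n)\chi(n)=1_{\chi=\chi_0}\,x+O\big(x^{1/2}\ln^2(2qx)\big).
\label{grh}
\end{equation}

\section{The Riemann Zeros and $1/f$ Noise}

We treat three weights together: $\Lambda(n)$, $b(n)$ and $\Lambda(n)(1-1/n)$.
The last is the coefficient of $-Z'/Z$ for $Z(s)=\zeta(s)/\zeta(s+1)$. It is
identified with $b(n)$ in \cite{Planat}, but the two differ at higher prime
powers. In each case $\Lambda-w$ is supported on prime powers and lies between
$0$ and $(\ln p)/p$ at $p^k$. Hence
\begin{equation}
D(t)=\sum_{n\le t}(\Lambda(n)-w(n))\ll\ln^2t,\qquad
\epsilon(t)\ll t^{-1/2}\ln^2(2t),
\label{basic}
\end{equation}
and $D(t)/t$ has total variation $O(X^{-1}\ln^2X)$ on $[X,\infty)$ for $X\ge2$.
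Implied constants are absolute unless a subscript says otherwise. We write
$e(x)=e^{2\pi ix}$, $\psi(t)=\sum_{n\le t}\Lambda(n)$, and $\gamma_E$ for
Euler's constant. Sums over the zeros $\rho=\frac12+i\gamma$ of $\zeta$ count
each zero with its multiplicity $m_\rho$.

The spectrum of a record of length $N$ is
\begin{equation}
S_N(\nu)=|F_N(\nu)|^2,\qquad F_N(\nu)=\sum_{n\le N}\epsilon(n)e(-n\nu).
\end{equation}
The fast Fourier transform (FFT) samples it at $\nu=k/N$. We shall compare
$\nu^{1/2}F_N(\nu)$ with
\begin{equation}
\Phi(\nu)=\sum_\rho A_\rho\,\nu^{-i\gamma},\qquad
A_\rho=-\frac{\Gamma(\rho)}{\rho\,(2\pi i)^\rho}.
\end{equation}
Series of this one-sided type have been studied by Fujii and by Kaczorowski
\cite{Fujii,Kac}. Since $|\Gamma(\rho)|^2=\pi/\cosh\pi\gamma$, one has
\begin{equation}
|A_\rho|^2=\frac{1}{|\rho|^2(1+e^{-2\pi\gamma})},\qquad
|A_\rho|^2+|A_{\bar\rho}|^2=\frac1{|\rho|^2}.
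\label{coef}
\end{equation}
The series converges in mean square on every octave, by (\ref{tail}) below. Put
$\|g\|_f^2=\int_f^{2f}|g(\nu)|^2d\nu$ and
\begin{equation}
C_0=\sum_{\gamma>0}\frac{m_\rho}{|\rho|^2}\simeq0.023 .
\end{equation}
This is half the classical mean square constant \cite{BPT}. It equals
$1+\frac12\gamma_E-\frac12\ln4\pi$ if the zeros are simple.

\begin{theorem}
For each of the three weights, and uniformly for $1/N\le f\le1/4$,
\begin{gather}
\|F_N-\nu^{-1/2}\Phi\|_f\ll\frac{\ln^2(2fN)}{(fN)^{1/2}}+f^{1/2}\ln^3\frac1f,
\label{T1a}\\
\int_f^{2f}S_N(\nu)\,d\nu\asymp1,\qquad
\int_f^{2f}\big|\ln(\nu S_N(\nu))\big|\,\frac{d\nu}{\nu}\ll1,
\label{T1b}\\
\frac1N\sum_{f<k/N\le2f}S_N\Big(\frac kN\Big)=\int_f^{2f}S_N(\nu)\,d\nu
+O\Big((fN)^{-1/4}+f^{1/2}\ln^3\frac1f\Big).
\label{T1c}
\end{gather}
Let $1/N\le f_1<f_2\le1/2$ and $\ell=\ln(f_2/f_1)\ge1$. The least squares line
fitted to $\ln S_N$ as a function of $\ln\nu\in[\ln f_1,\ln f_2]$ has slope
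$-1+O(1/\ell)$. Moreover, uniformly in $f_1,f_2,N$,
\begin{equation}
\int_{f_1}^{f_2}S_N(\nu)\,d\nu=(C_0+o(1))\,\ell\qquad(\ell\to\infty).
\label{T1d}
\end{equation}
\end{theorem}

Thus the spectrum is $C_0/\nu$ on average, and the asymptotic exponent is $1$
for $b$ as well as for $\Lambda$. The proof has five steps.

\medskip\noindent\emph{Step 1: the explicit formula.}
For real frequencies $\lambda$ and any interval $I$, Gallagher's lemma
\cite{Gallagher} gives
\begin{equation}
\int_I\Big|\sum_\lambda c_\lambda e^{i\lambda u}\Big|^2du\ll
|I|\sum_{j\in\mathbb Z}\Big(\sum_{j\le|I|\lambda<j+1}|c_\lambda|\Big)^2 .
\label{gal}
\end{equation}
There are $O(\ln(|j|+2))$ ordinates $\gamma$ in $[j,j+1]$. So if
$c_\rho\ll1/|\rho|$, then for all $X>0$ and $T\ge1$
\begin{equation}
\int_X^{2X}\Big|\sum_{|\gamma|>T}c_\rho t^{\pm i\gamma}\Big|^2\frac{dt}t
\ll\frac{\ln^2(2T)}T .
\label{tail}
\end{equation}
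In particular $E(t)=-\sum_\rho t^{\rho-1}/\rho$ satisfies
$\int_X^{2X}|E|^2dt\ll1$. Its series converges in $L^1((0,\infty),e^{-xt}dt)$
for every $x>0$, which justifies the termwise integrations below.

Put $r(t)=\epsilon(\lfloor t\rfloor)-E(t)$, with $\epsilon(0)=0$. Then $r$ is
integrable on $(0,2)$. For almost all $t\ge2$, von Mangoldt's formula
$\psi(t)=t+tE(t)-\ln2\pi-\frac12\ln(1-t^{-2})$ and (\ref{basic}) give
\[
r(t)=\frac{\{t\}-\ln2\pi-D(t)}{t}+O(t^{-5/4}).
\]
For $0<\nu\le1/2$ the primitives of $e(-\nu t)$ and $\{t\}e(-\nu t)$ are
$O(1/\nu)$. Estimating trivially for $t\le1/\nu$ and integrating by parts
beyond, we get $\int_0^Mr(t)e(-\nu t)dt\ll\ln^3(1/\nu)$ for every $M$.

Let $P_N(z)=\sum_{n\le N}\epsilon(n)e^{-nz}$ and $M=N+1$. Then
\begin{equation}
\frac{1-e^{-z}}{z}P_N(z)=\int_0^M(E(t)+r(t))e^{-zt}dt .
\label{lap}
\end{equation}
Taking $z=2\pi i\nu$ and $J_\rho(Y,Y')=\int_Y^{Y'}x^{\rho-1}e(-x)dx$, we find
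\begin{equation}
\frac{1-e(-\nu)}{2\pi i\nu}F_N(\nu)=
-\sum_\rho\frac{\nu^{-\rho}}{\rho}J_\rho(0,\nu M)+O\Big(\ln^3\frac1\nu\Big).
\label{expl}
\end{equation}
The factor on the left is $1+O(\nu)$ and has modulus at least $2/\pi$.

\medskip\noindent\emph{Step 2: the contribution of the zeros.}
We have $J_\rho(0,\infty)=\Gamma(\rho)(2\pi i)^{-\rho}$. The integrand of
$J_\rho$ has amplitude $x^{-1/2}$ and phase $\gamma\ln x-2\pi x$. The derivative
of the phase is monotonic. Its modulus is at least $|\gamma|/2x$ for
$x\le|\gamma|/20$, and at least $4$ for $x\ge|\gamma|/2$. In between, the second
derivative has size $1/|\gamma|$. The first and second derivative tests
\cite[Ch.~4]{Titch}, applied on dyadic intervals, give
\begin{equation}
J_\rho(Y,Y')\ll
\begin{cases}
Y'^{1/2}/|\gamma| & \text{if }Y'\le|\gamma|/20,\\
Y^{-1/2} & \text{if }Y\ge|\gamma|/2,\\
1&\text{always.}
\end{cases}
\label{J}
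\end{equation}
Splitting (\ref{expl}) at $|\gamma|=20(1+\nu M)$, we get a first bound
\begin{equation}
F_N(\nu)\ll\nu^{-1/2}\ln^2(2+\nu N)\qquad(0<\nu\le1/2).
\label{point}
\end{equation}

The logarithms disappear in mean square. Let $E_R$ be the part of $E$ with
$R<|\gamma|\le2R$, and let $\nu\in[f,2f]$. Cut the integral
$\int_0^ME_R(t)e(-\nu t)dt$ at $t=R/40f$ and $t=R/f$; some pieces may be empty.
By the first two cases of (\ref{J}), the outer pieces are
$O((\nu R)^{-1/2}\ln2R)$. By Plancherel's theorem and (\ref{tail}), the middle
piece has norm $O(R^{-1/2}\ln2R)$. Therefore
\begin{equation}
\Big\|\int_0^ME_R(t)e(-\nu t)\,dt\Big\|_f\ll R^{-1/2}\ln2R .
\label{block}
\end{equation}
If $f\ge1/N$, the same bound holds for the discrete norm, in which $d\nu$ is
replaced by masses $1/N$ at the points $k/N\in(f,2f]$. One uses Bessel's
inequality on $[0,N]$ and on $[N,2N]$ in place of Plancherel's theorem. Summing
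over $R=1,2,4,\ldots$ gives
\begin{equation}
\|F_N\|_f\ll1\qquad(0<f\le1/4,\ N\ge1),
\label{upper}
\end{equation}
and likewise for the discrete norm when $f\ge1/N$.

Now let $1\le T\le fN$, and let $\Phi_T$ be the part of $\Phi$ with
$|\gamma|\le T$. For these zeros
$J_\rho(0,\nu M)=J_\rho(0,\infty)+O((fN)^{-1/2})$, and
$\sum_{|\gamma|\le T}1/|\rho|\ll\ln^2(2T)$. For the others we sum (\ref{block})
over $R=T,2T,\ldots$ Hence, in both norms,
\begin{equation}
\|F_N-\nu^{-1/2}\Phi_T\|_f\ll T^{-1/2}\ln^2(2T)+f^{1/2}\ln^3(1/f).
\label{approx}
\end{equation}
The choice $T=fN$, with (\ref{tail}), proves (\ref{T1a}).

\medskip\noindent\emph{Step 3: the FFT frequencies and the mean level.}
On $[f,2f]$, the supremum and the total variation of $|\Phi_T|^2/\nu$ are
$O(f^{-1}T\ln^3(2T))$. Its Riemann sum with step $1/N$ therefore differs from
its integral by $O(T\ln^3(2T)/fN)$. Taking $T=(fN)^{2/3}$ in (\ref{approx})
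proves (\ref{T1c}).

For fixed $T$, $\Phi_T$ is a trigonometric polynomial in $\ln\nu$. By
(\ref{coef}), its mean square over an interval of length $\ell$ tends to
$\sum_{0<\gamma\le T}m_\rho/|\rho|^2$, uniformly in the position of the
interval. By (\ref{tail}) we may let $T\to\infty$. The errors in (\ref{T1a})
have a bounded sum over the octaves, so (\ref{T1d}) follows.

\medskip\noindent\emph{Step 4: no octave is empty.}
We transfer a lower bound from the real axis of the variable $z$ to the
imaginary axis, by the standard method of harmonic majorants. Let
$g(\nu)=\ln(|\nu|S_N(\nu))$ and
$d\omega_y=y\,d\nu/\pi(\nu^2+y^2)$, with $0<y\le1/2$. The function $P_N$ is
bounded and analytic in $\Re z\ge0$, and $\int\ln|\nu|\,d\omega_y=\ln y$. Hence
\begin{equation}
\int_{\mathbb R}g\,d\omega_y\ge\ln\big(y\,P_N(2\pi y)^2\big).
\label{poisson}
\end{equation}
The positive part of $g$ satisfies $g^+\le2|\nu|^{1/2}|F_N|$. By (\ref{upper}),
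the latter has bounded mean on each octave in $|\nu|\le1/2$, and the density of
$\omega_y$ varies by a factor at most $4$ on an octave. Also (\ref{upper}) gives
$\int_0^1|F_N|\ll1$, so by periodicity the range $|\nu|>1/2$ contributes
$O(y\sum_j j^{-3/2})$. Thus $\int g^+d\omega_y\ll1$. With (\ref{poisson}),
\begin{equation}
\int_{\mathbb R}|g|\,d\omega_y\le O(1)-\ln\big(y\,P_N(2\pi y)^2\big).
\label{absg}
\end{equation}
For real $z=x\in[1/N,1/2]$, (\ref{lap}) gives a truncated form of a formula of
Hardy and Littlewood \cite{HL},
\[
\frac{1-e^{-x}}{x}\,x^{1/2}P_N(x)=-\sum_\rho\frac{\Gamma(\rho)}\rho x^{-i\gamma}
+O\Big(e^{-Nx/2}+x^{1/2}\ln^3\frac1x\Big).
\]
The series converges absolutely to a nonzero almost periodic function of
$\ln x$. So there are $c>0$ and $\Omega>1$ such that its modulus exceeds $2c$
somewhere in every interval $[x_0,\Omega x_0]$. Choose $K\ge2$ so that the error
is below $c$ for $K/N\le x\le1/K$. If $N\ge\Omega K^2$, take
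\[
x_0=\max\big(K/N,\ \min(f,1/K\Omega)\big).
\]
We obtain $y=x/2\pi\asymp f$ with $yP_N(2\pi y)^2\gg1$. Since
$d\omega_y\gg d\nu/\nu$ on $[f,2f]$, (\ref{absg}) proves the second half of
(\ref{T1b}). For the finitely many remaining $N$ it holds because $F_N$ is a
nonzero trigonometric polynomial. Jensen's inequality and (\ref{upper}) then
give the first half.

\medskip\noindent\emph{Step 5: the slope.}
With $u=\ln\nu$ and $\bar u$ the midpoint of the range, the least squares slope
is $-1+12\ell^{-3}\int(u-\bar u)g(e^u)du$. By (\ref{T1b}) the integral is
$O(\ell^2)$. This completes the proof of Theorem 1. \qedsq

\medskip
Conversely, the bound (\ref{upper}) implies the Riemann hypothesis. It shows
that $F_N$ is bounded in $L^\theta(0,1)$ for $1<\theta<2$. By the
Hausdorff-Young inequality, $\sum|\epsilon(n)|^{\theta/(\theta-1)}$ converges.
By H\"older's inequality, $\int_1^\infty(\psi(t)-t)t^{-s-1}dt$ then converges
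absolutely for $\Re s>1/\theta$, so $\zeta$ has no zeros there. Now let
$\theta\to2$.

\section{The Hyperbolic Geometry of the Spectral Peaks}

Theorem 1 describes frequency bands. The value at a single frequency $f$ is
governed by the geometry of the half plane $z=\nu+iy$, $y>0$. The Ford circle at
a reduced fraction $p/q$ is $y=|qz-p|^2$. A point inside it lies at hyperbolic
distance $\ln(y/|qz-p|^2)$ from the circle. To a record of length $N$ we attach
the geodesic ray $\{f+iy:\ y\ge1/N\}$. It enters this circle to the depth
\begin{equation}
h_{p/q}(f,N)=\max_{y\ge1/N}\ \ln^+\frac{y}{|q(f+iy)-p|^2}.
\end{equation}
Put $\beta=f-p/q$ and $W=\min(N,1/|\beta|)$. The maximum is attained at
$y=1/W$, so
\begin{equation}
h_{p/q}=\ln^+(W/q^2)+O(1).
\label{depth}
\end{equation}
The depth vanishes unless $q^2<N$ and $|\beta|<1/2q^2$. In that case $p/q$ is a
convergent of the continued fraction of $f$.

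\begin{theorem}
For each of the three weights, and uniformly for $N\ge1$ and $0<f\le1/2$,
\begin{equation}
F_N(f)=\frac1{1-e(-f)}\sum_{p/q,\ q\ge2}\frac{\mu(q)}{\phi(q)}\,h_{p/q}(f,N)
+O\Big(f^{-1/2}\ln^2\frac1f\Big).
\label{T2}
\end{equation}
\end{theorem}

Sums over convergents of this kind are known to control the convergence of
other arithmetical Fourier series \cite{BT,BM}. The proof uses the classical
major arc approximation of the circle method.

\medskip\noindent\emph{Proof.}
Let $\mathcal F$ be the set of reduced fractions with $|\beta|\le q^{-2}$. Those
with $Q\le q<2Q$ are more than $1/4Q^2$ apart, so there are at most nine of
them. If $p/q\in\mathcal F$ and $q\ge2$, then $p\ge1$ and
$f\ge1/q-1/q^2\ge1/2q$. Consequently
\begin{equation}
\sum_{p/q\in\mathcal F,\,q\ge2}\frac{\ln(q/f)}{\phi(q)}\ll f^{1/2},\qquad
\sum_{p/q\in\mathcal F,\,q\ge2}\frac1{\phi(q)}\ll f\ln\ln\frac{10}f .
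\label{count}
\end{equation}

We claim that for $x\ge2$
\begin{equation}
\sum_{n\le x}\Lambda(n)e(-nf)=\sum_{p/q\in\mathcal F}\frac{\mu(q)}{\phi(q)}
\int_0^xe(-\beta t)\,dt+O(x^{5/6}\ln^2x).
\label{major}
\end{equation}
Put $Q=x^{2/3}$. Dirichlet's theorem gives $p_0/q_0\in\mathcal F$ with
$q_0\le Q$ and $|\beta_0|\le1/q_0Q$. Expand $e(-np_0/q_0)$ in characters for
$(n,q_0)=1$, bound the Gauss sums by $q_0^{1/2}$, apply (\ref{grh}), and sum by
parts. The left side of (\ref{major}) then equals the term of $p_0/q_0$, with an
error
\[
\ll(q_0x)^{1/2}(1+|\beta_0|x)\ln^2x\ll x^{5/6}\ln^2x .
\]
Any other fraction with $q\le Q/2$ has
$|\beta|\ge1/qq_0-1/q_0Q\ge1/2qQ$. These fractions contribute $O(Q\ln^2x)$ in
all. Those with $q>Q/2$ contribute $O(xQ^{-1}\ln x)$. This proves the claim.

Let $X=\lceil f^{-7}\rceil$. If $N\le X$, then (\ref{T2}) follows from
(\ref{point}), (\ref{count}) and $h_{p/q}\le\ln X$. Suppose $N>X$. The
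increments of the noise are
\begin{equation}
\Delta(n)=\epsilon(n)-\epsilon(n-1)=\frac{w(n)-1-\epsilon(n-1)}{n}.
\label{incr}
\end{equation}
Summation by parts, (\ref{basic}) and $\sum_{X<n\le N}e(-nf)/n\ll1/fX$ give
\[
(1-e(-f))(F_N(f)-F_X(f))=\sum_{X<n\le N}\frac{\Lambda(n)}ne(-nf)+O(f).
\]
By (\ref{major}) the right side is
\[
\sum_{p/q\in\mathcal F}\frac{\mu(q)}{\phi(q)}\int_X^Ne(-\beta t)\frac{dt}t+O(f).
\]
The two fractions with $q=1$ have $|\beta|\ge f$ and contribute $O(1/fX)$. For
the others the integral is $\ln^+(W/X)+O(1)$, which is
$h_{p/q}+O(\ln(q/f))$ by (\ref{depth}). By (\ref{count}) these errors add up to
$O(f^{1/2})$. We divide by $1-e(-f)$, which has size $f$, and bound $F_X(f)$ by
(\ref{point}). \qedsq

\medskip
Since $h_{p/q}\le\ln N$, Theorem 2 and (\ref{count}) give
\begin{equation}
S_N(f)\ll f^{-1}\ln^4(1/f)\qquad\text{whenever }f\ln^2N\le1 .
\end{equation}
So a law $1/f^{2\alpha}$ fails at every sufficiently low frequency in this
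range, including each FFT frequency. At a rational frequency the ray runs into
a cusp, $h_{p/q}=\ln^+(N/q^2)$, and the other depths stay bounded. Hence
\begin{equation}
S_N(p/q)=\frac{\mu(q)^2\ln^2N}{4\phi(q)^2\sin^2(\pi p/q)}+O_q(\ln N).
\end{equation}
A peak grows at each fraction with squarefree denominator. No peak grows at an
irrational frequency with bounded partial quotients, such as $1-\alpha$, since
there all the depths are bounded.

The peaks also show that the averaging over many octaves in (\ref{T1d}) is
necessary. The analogous fact for dyadic intervals of time was proved in
\cite{BPT}.

\begin{corollary}
For no ratio $\lambda>1$ does the band power $\int_f^{\lambda f}S_N(\nu)d\nu$
tend to a limit as $f\to0$ and $fN\to\infty$.
\end{corollary}

\noindent\emph{Proof.}
By (\ref{T1a}) the band power is $\int_f^{\lambda f}|\Phi|^2d\nu/\nu+o(1)$. By
(\ref{tail}) this integral is a uniformly almost periodic function of $\ln f$.
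If it has a limit it is constant, and then $|\Phi(\lambda\nu)|=|\Phi(\nu)|$
almost everywhere.

Let $G_N(\nu)=\sum_{n\le N}\Delta(n)e(-n\nu)=(1-e(-\nu))F_N(\nu)+o(1)$. By
(\ref{incr}), $\Delta(n)\ll(\Lambda(n)+1)/n$, so $G_N$ has a limit $G$ in
$L^2(0,1)$. By Step 2, the sum over zeros in (\ref{expl}), with its sign, tends
to $\nu^{-1/2}\Phi$ in $L^2$ on each octave. Thus
\[
\Phi(\nu)=\frac{G(\nu)}{2\pi i\,\nu^{1/2}}+O(1)
\quad\text{for almost all }\nu\in(0,1/2).
\]
Fix $f<1/2$ and let $I=[fe^{-1/N},fe^{1/N}]$. Since $G_N'\ll N$, we have
$G_N=G_N(f)+O(1)$ on $I$. The Brun-Titchmarsh inequality gives
$\sum_{jN<n\le(j+1)N}|\Delta(n)|\ll j^{-1}\ln2j$. By (\ref{gal}), $G-G_N$ then
has mean square $O_f(1)$ on $I$. So the root mean square of $\Phi$ on $I$, for
the measure $d\nu/\nu$, is $|G_N(f)|/2\pi f^{1/2}+O_f(1)$.

Divide it by $\ln N$, and call $s(f)$ the upper limit as $N\to\infty$. The
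invariance of $|\Phi|$ gives $s(f/\lambda)=s(f)$. But Theorem 2 and
(\ref{count}) give $s(1/3)>0$ and $s(f)\ll f^{1/2}\ln\ln(10/f)\to0$ as $f\to0$.
This is a contradiction. \qedsq

\section{Ramanujan Sums and the Signature of the Noise}

The Ramanujan sums and the Ramanujan-Fourier transform (RFT) of the record are
\cite{PRP}
\begin{equation}
c_q(n)=\sum_{d\mid(q,n)}d\,\mu(q/d),\qquad
x_q(N)=\frac1{N\phi(q)}\sum_{n\le N}\epsilon(n)c_q(n).
\end{equation}
Let $\tau(q)$ be the number of divisors of $q$.

\begin{theorem}
For each of the three weights, and uniformly for $2\le q\le N$,
\begin{equation}
N\phi(q)\,x_q(N)=\frac{\mu(q)}2\ln(\pi N)+K_q-K_q'
+O\big(q^{3/2}N^{-1/2}\ln^2N\big),
\label{T3}
\end{equation}
where
\begin{equation}
K_q=\Lambda(q)\ln2\pi+\frac12\sum_{d\mid q}\mu\Big(\frac qd\Big)
\frac{d\Lambda(d)}{\phi(d)}
-\frac12\sum_{n\ge2}\frac{c_q(n)}n\ln\Big(1-\frac1{n^2}\Big)\ll\ln q
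\end{equation}
and $K_q'=\sum_{n\ge1}D(n)c_q(n)/n\ll\tau(q)\ln^3q$. For $w=\Lambda$ one has
$K_q'=0$.
\end{theorem}

In particular, for every $q\ge2$,
\begin{equation}
\lim_{N\to\infty}\frac{2N}{\ln N}\,x_q(N)=\frac{\mu(q)}{\phi(q)} .
\end{equation}
This is the signature seen in Fig.~5 of \cite{Planat}, and its scaling factor is
$(\ln N)/2N$.

\medskip\noindent\emph{Proof.}
Let $\saw x=\{x\}-\frac12$ for $x\notin\mathbb Z$ and $\saw x=0$ for
$x\in\mathbb Z$. Put
\[
H(t)=-\sum_{d\mid q}\mu(q/d)\,d\,\saw{t/d}.
\]
Since $q\ge2$, this is a step function. It jumps by $c_q(n)$ at $n$ and takes
the midpoint value there. Also $H(0^+)=\phi(q)/2$ and $H\ll\sum_{d\mid q}d$.

Partial summation shows that the series $K_q'$ converges, and that its tail
beyond $X\ge2$ is $O(X^{-1}\ln^2X\sum_{d\mid q}d)$. Taking $X=q$ and using
$|c_q(n)|\le(q,n)$ gives the bound for $K_q'$. Taking $X=N$ reduces (\ref{T3})
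to the case $w=\Lambda$, which we now assume. The bound for $K_q$ follows from
$|c_q(n)|\le n$.

Let $M=N+\frac12$, and write $\epsilon(t)=\psi(t)/t-1$ for all $t>0$. The
product $H\epsilon$ jumps by
$c_q(n)\epsilon(n)+(H(n)-\frac12c_q(n))\Lambda(n)/n$ at $n$, and has derivative
$-H\psi/t^2$ elsewhere. Following it from $0^+$ to $M$, we get
\begin{multline}
\sum_{n\le N}\epsilon(n)c_q(n)=\frac{\phi(q)}2+H(M)\epsilon(M)
+\frac12\sum_{n\le N}\frac{\Lambda(n)c_q(n)}n\\
+\sum_{d\mid q}\mu\Big(\frac qd\Big)\,d\,\Big[\sum_{n\le N}\frac{\Lambda(n)}n
\saw{n/d}-\int_0^M\saw{t/d}\frac{\psi(t)}{t^2}dt\Big].
\label{parts}
\end{multline}
The term $H(M)\epsilon(M)$ is within the stated error. We have
$\sum_{n\le N}\Lambda(n)/n=\ln N-\gamma_E+O(N^{-1/2}\ln^2N)$, and
$\sum_{d\mid n}\Lambda(n)/n=\Lambda(d)/\phi(d)$ for $d\ge2$, where the sum is
over $n$. So, within the same error, the third term of (\ref{parts}) is
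\begin{equation}
\frac{\mu(q)}2(\ln N-\gamma_E)
+\frac12\sum_{d\mid q}\mu\Big(\frac qd\Big)\frac{d\Lambda(d)}{\phi(d)} .
\label{third}
\end{equation}

To evaluate the bracket we use Kummer's series
$V(x)=-\pi^{-1}\sum_{m}m^{-1}\ln m\,\sin2\pi mx$. It vanishes at the integers,
and for $0<x<1$
\begin{equation}
V(x)=\frac12\ln\frac{\Gamma(1-x)}{\Gamma(x)}
+\Big(\frac12-x\Big)(\gamma_E+\ln2\pi).
\label{kummer}
\end{equation}
Davenport's identity \cite{Dav,BT,YMK} says that
$V_N(x)=\sum_{n\le N}\Lambda(n)\saw{nx}/n$ tends to $V(x)$. We check the two
cases that we need.

First, it holds in $L^2(0,1)$. The $m$th sine coefficient of $V_N$ is
$-(\pi m)^{-1}\sum_{n\mid m,\,n\le N}\Lambda(n)$, and the last sum increases to
$\ln m$.

Second, it holds at $x=1/d$. Let $u$ be an odd function modulo $d$ with
$|u|\le1$. Its character expansion on the units has no principal term, and its
coefficients have absolute sum at most $d^{1/2}$. So (\ref{grh}) gives
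$\sum_{n\le x}\Lambda(n)u(n)\ll(dx)^{1/2}\ln^2(2dx)$. For $s>1$ put
$u_s(n)=-\pi^{-1}\sum_kk^{-s}\sin(2\pi kn/d)$. Then
\[
\sum_n\frac{\Lambda(n)u_s(n)}{n^s}
=-\frac1\pi\sum_m\frac{\ln m}{m^s}\sin\frac{2\pi m}d .
\]
As $s\to1$ we have $u_s(n)\to\saw{n/d}$, and both series converge uniformly.
Thus $V_N(1/d)\to V(1/d)$, with an error $O((d/N)^{1/2}\ln^2N)$.

The integral in (\ref{parts}) can be extended to infinity with an error
$O(d/N+N^{-1/2}\ln^2N)$. Moreover
\[
\sum_{n\le N}\Lambda(n)\int_n^\infty\saw{t/d}\frac{dt}{t^2}
=\frac1d\int_{1/d}^\infty V_N(x)\frac{dx}{x^2},
\]
and the left side differs from that integral by $O(d/N)$. So the extended
integral is $d^{-1}\int_{1/d}^\infty V(x)x^{-2}dx$. Since
$\sum_{d\mid q}d^{3/2}\ll q^{3/2}$, the last sum in (\ref{parts}) equals, within
the stated error,
\[
\sum_{d\mid q}\mu(q/d)\,\kappa(1/d),\qquad
\kappa(y)=\frac{V(y)}y-\int_y^\infty V(x)\frac{dx}{x^2}.
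\]
For $0<y<1$, (\ref{kummer}) and the partial fraction expansion of
$\Gamma'/\Gamma$ give
\[
y\kappa'(y)=V'(y)=\frac1{2y}-\ln2\pi+\sum_{m\ge1}\frac{y^2}{m(m^2-y^2)} .
\]
Hence, for some constant $\kappa_0$,
\begin{equation}
\kappa(y)=\kappa_0-\frac1{2y}-\ln(2\pi)\ln y
-\frac12\sum_{m\ge1}\frac1m\ln\Big(1-\frac{y^2}{m^2}\Big).
\label{kappa}
\end{equation}
Since $V(1)=0$, $\kappa(1)$ is the limit of $\kappa(y)-V(y)/y$ as $y\to1^-$. In
this limit $V(y)/y=-\frac12\ln(1-y)-\frac12(\gamma_E+\ln2\pi)+o(1)$. So
$\kappa(1)$ is given by (\ref{kappa}) with the contribution of $m=1$ replaced by
$\frac12(\gamma_E+\ln\pi)$. The constant $\kappa_0$ cancels in the M\"obius sum.
Putting $n=md$, we find
\[
\sum_{d\mid q}\mu\Big(\frac qd\Big)\kappa\Big(\frac1d\Big)
=-\frac{\phi(q)}2+\Lambda(q)\ln2\pi+\frac{\mu(q)}2(\gamma_E+\ln\pi)
-\frac12\sum_{n\ge2}\frac{c_q(n)}n\ln\Big(1-\frac1{n^2}\Big).
\]
Adding $\phi(q)/2$ and (\ref{third}) proves (\ref{T3}). \qedsq

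\section{Concluding Remarks}

The spectrum and the Ramanujan-Fourier signature have different origins. For
$q\ge2$ and $\Re s>0$,
\[
\sum_{n\ge1}c_q(n)n^{-s}=\zeta(s)\sum_{d\mid q}\mu(q/d)d^{1-s},
\]
and this vanishes at $s=1-\rho$. So the RFT annihilates each of the modes
$n^{\rho-1}$ that make up the $1/f$ law. This explains why no Riemann zero
appears in the main terms of (\ref{T3}). The signature $\mu(q)/\phi(q)$ comes
from the peaks of Theorem 2.

The Golden ratio plays no part in the asymptotic exponent. Our implied constants
are not explicit, so we make no claim about a slope fitted on one short record.
For the weight $b$, the remainder in (\ref{expl}) contains the transform of
$D(t)/t$, which competes with a main term of typical size only
$0.15\,\nu^{-1/2}$. This is a plausible source of the steeper slope seen in
\cite{Planat}, but we have not proved it to be the source.

Finally, the noise is not stationary. Applying (\ref{T1a}) to two lengths
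$N_0<N$ shows that $\|F_N-F_{N_0}\|_f\to0$ as $f\to0$ and $fN_0\to\infty$. The
power in the octave at $f$ is therefore deposited during the first $O(1/f)$
samples, and it disappears if the record starts much later. This gives a test of
the model: in a loop that obeys it, the $1/f$ spectrum must depend on when the
measurement begins.

\end{document}
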